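# Complex Solitary Waves of the Nonintegrable Spatial Discrete Nonlocal Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reverse space nonlocal nonlinear Schrödinger equation (NLS) has the complex solitons $\sqrt2\,\mathrm{sech}(x+i\theta)e^{it}$. Ji, Xu and Zhu reported numerically that its nonintegrable discretization has a solitary wave of this shape, and that the wave is linearly unstable. We treat these questions rigorously. For every lattice spacing $h$ and frequency $\omega>0$, a solitary wave with nonnegative Fourier transform is real and even. Hence the iteration of Ji, Xu and Zhu cannot converge to a complex wave, and no single complex soliton persists for small $h$. Bound pairs of complex solitons do persist, for every $0<|\theta|<\pi/2$. We also show that complex solitary waves exist if and only if $2<|2+h^2\omega|<a_*$, where $5.4<a_*<5.5$. At each positive frequency in this range, infinitely many of them are linearly unstable.

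**A soliton of the nonlocal NLS equation cannot be moved along the real axis, but it can be moved in the imaginary direction. We ask what remains of this freedom on a lattice. An entropy identity in Fourier space shows that a single hump loses it entirely. Two humps can keep it, because their attraction balances the force exerted by the lattice. We also determine all spacings and frequencies at which a complex solitary wave exists.**

## 1 Introduction

The NLS equation $iu_t+u_{xx}+|u|^2u=0$ has two standard spatial discretizations: the integrable Ablowitz–Ladik lattice [1] and the nonintegrable lattice with on-site nonlinearity. Ablowitz and Musslimani [2] introduced the nonlocal NLS equation
$$iu_t+u_{xx}+u^2\,\overline{u(-x,t)}=0, \tag{1}$$
and later solved its integrable discretization [3]. Blow-up for Eq. (1) was studied in [4,5]. The on-site discretization of Eq. (1) is [6,7]
$$iu_{n,t}+\frac1{h^2}(u_{n+1}-2u_n+u_{n-1})+u_n^2\,\bar u_{-n}=0. \tag{2}$$

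Eq. (1) has the stationary solutions
$$u=Q(x+i\theta)e^{it},\qquad Q(x)=\sqrt2\,\mathrm{sech}\,x,\qquad |\theta|<\pi/2. \tag{3}$$
Ji, Xu and Zhu [7] applied a modified Neumann iteration in Fourier space to Eq. (2), with $h=0.25$. They obtained a complex profile matching (3) with $\theta=-\arccos\sqrt{5/6}$, and found it linearly unstable. Their results are numerical.

Much more is known about real waves, which also solve the local discrete NLS equation. They have been constructed from the anticontinuum limit [8], by minimization [9] and near the continuum limit [10]. Alfimov, Brazhnyi and Konotop [11] found, with numerical input, that their coding by three symbols is valid for $h^2\omega$ above about $3.4533$. Lattice pinning is an exponentially small effect as $h\to0$; see [12] for the splitting of separatrices in generalized standard maps and [13] for multiprecision computations. Symmetry of ground states has been proved by Fourier methods in [14]. We know of no rigorous result on the existence of complex solitary waves of Eq. (2).

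In this paper we obtain the following results.

- A solitary wave with nonnegative Fourier transform is real and even (Section 2). Neither minimality nor smallness of $h$ is assumed. The complex profile in [7] is therefore not the exact limit of the iteration used there.
- Every profile (3) with $\theta\ne0$ is the limiting shape of the humps of exact two-hump waves (Section 3).
- Complex solitary waves exist exactly when $2<|2+h^2\omega|<a_*$ (Section 4). This range includes the parameters of [7].
- At each positive frequency in this range, infinitely many complex waves are linearly unstable. There are also real waves which are not unstable (Section 5).

## 2 Stationary solitary waves of the discrete nonlocal NLS equation

A *solitary wave* is a solution $u_n=\phi_ne^{i\omega t}$ of Eq. (2), where $\omega$ is real and $\phi\not\equiv0$ decays exponentially. We call it *complex* if $\phi$ is not a constant multiple of a real sequence. Put $a=2+h^2\omega$.

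**Lemma 1.** *If a solitary wave exists, then $|a|>2$, and after multiplication by a unimodular constant it satisfies*
$$\phi_{n+1}+\phi_{n-1}=a\phi_n-h^2\phi_n^3, \tag{4}$$
$$\phi_{-n}=\bar\phi_n. \tag{5}$$
*Conversely, for $|a|>2$, every nonzero solution of (4)–(5) tending to zero is a solitary wave.*

*Proof.* Both $\phi_n$ and $\psi_n=\bar\phi_{-n}$ solve $w_{n+1}+w_{n-1}=(a-h^2\phi_n\psi_n)w_n$. Their Wronskian is constant and tends to zero, so $\psi=c\phi$. Comparing norms gives $|c|=1$, and multiplying $\phi$ by $\sqrt c$ gives (4)–(5).

If $|a|\le2$, variation of constants from $+\infty$ gives $|\phi_n|\le h^2\sum_{m>n}(m-n)|\phi_m|^3$. This forces $\phi_n=0$ for large $n$, and hence for all $n$. If $|a|>2$, the origin is a hyperbolic equilibrium of (4), so decay is automatically exponential. ∎

For $\omega>0$, let $\Delta_h$ be the difference operator in Eq. (2), and set
$$L_0=-\Delta_h+\omega,\qquad L_-=L_0-\phi^2,\qquad L_+=L_0-3\phi^2 .$$
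We use the discrete Fourier transform
$$f(q)=h\sum_n\phi_ne^{-iqnh},\qquad q\in\mathbb T=\mathbb R/(2\pi/h)\mathbb Z.$$
Integrals, norms and convolutions on $\mathbb T$ are taken with the measure $dq/2\pi$. Condition (5) says that $f$ is real, and Eq. (4) becomes
$$\Omega f=f*f*f,\qquad \Omega(q)=\omega+\frac2{h^2}(1-\cos hq). \tag{6}$$

**Theorem 2.** *Let $h,\omega>0$, and let $\phi$ be a solitary wave with real transform $f$. Suppose that $f(q)\ge0$ whenever $\Omega(q)\le3\|f\|_1^2$. Then $f$ is positive and even, so $\phi$ is real and even. Moreover, $L_+$ has no odd null vector in $\ell^2$.*

*Proof.* Write $f=f_+-f_-$ with positive and negative parts $f_\pm\geq0$. By (6),
$$\Omega f_-\le3f_+*f_+*f_-+f_-*f_-*f_-.$$
Hence $\int\Omega f_-\le3\|f\|_1^2\int f_-$. Since $\Omega>3\|f\|_1^2$ wherever $f_->0$, we get $f_-=0$. The function $f$ is real analytic, so it is positive almost everywhere. Then (6) makes it positive everywhere.

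We now use the symmetrization from Boltzmann's $H$-theorem. Let
$$\Sigma=\{(q_1,\dots,q_4)\in\mathbb T^4:\ q_1+q_2+q_3+q_4=0\}$$
carry the measure $dq_1dq_2dq_3/(2\pi)^3$. This measure is invariant under permutations and under $q\mapsto-q$. Put
$$\Pi=\prod_jf(q_j),\qquad \check\Pi=\prod_jf(-q_j),\qquad p(q)=\log\frac{f(q)}{f(-q)}.$$
Since $p$ is odd and $\Omega$ is even, (6) gives
$$0=\int\Omega(q)f(q)f(-q)p(q)=\int_\Sigma\Pi\,p(q_1)=\frac14\int_\Sigma\Pi\log\frac{\Pi}{\check\Pi}=\frac18\int_\Sigma(\Pi-\check\Pi)\log\frac{\Pi}{\check\Pi}. \tag{7}$$
The last integrand is continuous and nonnegative, so $\sum_jp(q_j)=0$ on $\Sigma$. Taking $q_4=0$ shows that $p(q_1+q_2)=p(q_1)+p(q_2)$. A bounded additive function vanishes, so $f$ is even.

Finally, let $v$ be an odd null vector of $L_+$. We may take it real, and it decays exponentially. Its transform is $ifp$ for some real, odd, continuous $p$. By (6),
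$$0=h\sum_nv_n(L_+v)_n=\int_\Sigma\Pi\,\big(p(q_1)^2+3p(q_1)p(q_2)\big)=\frac14\int_\Sigma\Pi\,\Big(\sum_jp(q_j)\Big)^2 .$$
Again $p$ is additive, so $v=0$. ∎

On the line, the additive functions $p(q)=-2\theta q$ are available, and they correspond to the family (3). The circle $\mathbb T$ has none.

By scaling we may take $\omega=1$ for the rest of this section and in the next.

**Corollary 3.**

*(a) For any $h>0$, a solitary wave whose transform is an $L^1$ limit of the iteration of [7], started from the data used there, is real and even.*

*(b) Let $|\theta|<\pi/2$. There is $\delta>0$ with the following property. If $h<\delta$ and a solitary wave satisfies*
$$\sup_n|\phi_n-Q(nh+i\theta)|<\delta,$$
*then $\theta=0$, and $\phi$ is a unimodular multiple of a wave with $f>0$.*

*Proof.* (a) In the notation of [7], the components $\tilde F_{\rm o}$ and $\hat G_{\rm e}$ stay zero. For $f=\hat F_{\rm e}+\tilde G_{\rm o}$, each step has the form $f\mapsto c\,\Omega^{-1}f*f*f$ with $c>0$. The starting function is $(1+\sin q)\,\mathrm{sech}\,q\ge0$. All iterates and their limits are therefore nonnegative, and Theorem 2 applies.

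(b) Consider a sequence of waves for which $h$ and the supremum tend to zero. Since $Q(i\theta)>0$, the constant in Lemma 1 can be chosen to tend to $1$. So we may assume (5).

Outside a fixed interval of values of $nh$ we have $|\phi_n|^2\le\frac12$, and hence $\Delta_h|\phi|\ge\frac12|\phi|$. The maximum principle gives $|\phi_n|\le Ce^{-|nh|/2}$, uniformly in $h$. Therefore
$$f(q)\to\sqrt2\,\pi e^{-\theta q}\,\mathrm{sech}(\pi q/2)>0$$
locally uniformly. Eq. (6) also gives $|f|\le C/\Omega$, and $\Omega\ge1+4q^2/\pi^2$ for $|q|\le\pi/h$. Thus $\|f\|_1$ and the set $\{\Omega\le3\|f\|_1^2\}$ remain bounded.

Theorem 2 now applies for small $h$. The waves are real, so their limit $Q(x+i\theta)$ is real, and $\theta=0$. ∎

## 3 Two-hump solitary waves near the continuum limit

**Theorem 4.** *Let $\omega=1$ and $0<|\theta|<\pi/2$. For all sufficiently small $h$ there are a complex solitary wave $\phi^h$ and a number $d_h$ such that, as $h\to0$, we have $d_h\to\infty$ and*
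$$\sup_n\big|\phi^h_n-Q(nh+d_h+i\theta)-Q(nh-d_h+i\theta)\big|\to0 .$$

The proof needs no asymptotic formula for the splitting of separatrices. It uses the Ahlfors five islands theorem in the following form [15]. *Given five Jordan domains with disjoint closures, the meromorphic functions on a domain $V$ which map no subdomain of $V$ conformally onto any of them form a normal family.*

*Proof.* By conjugation we may assume $\theta>0$. Fix $\theta_1\in(\theta,\pi/2)$. Define $\epsilon>0$ by $2\cosh\epsilon=2+h^2$, so that $\epsilon/h\to1$. Put $A(y)=(2+h^2)y-h^2y^3$.

*Step 1: solutions decaying on the left.* We solve
$$U(x+\epsilon)+U(x-\epsilon)=A(U(x))$$
with $U(x)=P(e^x)$, where $P(z)=\sum_{k\ge0}c_kz^{2k+1}$ and $c_0=2\sqrt2$. The coefficients satisfy
$$\frac{\cosh(2k+1)\epsilon-\cosh\epsilon}{\cosh\epsilon-1}\,c_k=-\sum_{i+j+l=k-1}c_ic_jc_l .$$
The factor on the left is at least $4k(k+1)$ and tends to that value. By induction, $|c_k|\le2\sqrt2$ and $c_k\to(-1)^k2\sqrt2$. Hence $U\to Q$ uniformly for $\mathrm{Re}\,x\le-1$.

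The recurrence extends $U$ to an entire function, real on the real axis. It is also the central difference scheme for $Q''=Q-Q^3$, up to a factor $h^2/\epsilon^2\to1$ in front of the right side. The discrete Gronwall estimate along horizontal lines therefore gives, for every $X$,
$$U\to Q\quad\text{uniformly on }\{\mathrm{Re}\,x\le X,\ |\mathrm{Im}\,x|\le\theta_1\}. \tag{8}$$
Derivatives and difference quotients converge as well, by Cauchy's estimates on a slightly larger strip.

*Step 2: coordinates near the origin.* On a disc $|y|<r_0$ independent of $h$, define
$$g(y)=P(e^{-\epsilon}P^{-1}(y)),\qquad G(y)=P(e^{\epsilon}P^{-1}(y)),\qquad \Gamma=\frac{G-g}{2\sinh\epsilon}.$$
Then $G$ is the local inverse of $g$, and $g+G=A$. The bounds on $c_k$ give
$$G'(y)=e^\epsilon\big(1+O(\epsilon|y|^2)\big),\qquad \Gamma'(y)=1+O(|y|^2).$$
Moreover, $\Gamma(y)\to y\sqrt{1-y^2/2}$, because $Q'=Q\sqrt{1-Q^2/2}$ for $\mathrm{Re}\,x\ll0$. We take $r_0$ small enough that $\Gamma$ is injective. It then takes real values only on the real axis.

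Wherever $|U(x)|<r_0$, put
$$D(x)=\frac{U(x+\epsilon)-g(U(x))}{2\sinh\epsilon},\qquad S(x)=\frac{U(x-\epsilon)-g(U(x))}{2\sinh\epsilon}.$$
Then $D+S=\Gamma(U)$. Suppose that
$$D(x)=\overline{S(x)}. \tag{9}$$
Then $U(x)$ is real and $U(x+\epsilon)=\overline{U(x-\epsilon)}$. So $\phi_n=U(x+n\epsilon)$ satisfies (4)–(5). It decays as $n\to-\infty$, and is therefore a solitary wave. Our task is to solve (9).

Write $y_0=U(x)$ and $y_1=U(x+\epsilon)$, and suppose that both have modulus below $r_0/2$. The recurrence gives
$$D(x+\epsilon)=\frac{G(y_1)-G(g(y_0))}{2\sinh\epsilon},\qquad S(x)=\frac{G(y_0)-G(g(y_1))}{2\sinh\epsilon}.$$
Hence
$$D(x+\epsilon)=D(x)e^{\epsilon+O(\epsilon\rho)},\qquad S(x+\epsilon)=S(x)e^{-\epsilon+O(\epsilon\rho)},\qquad \rho=|y_0|^2+|y_1|^2. \tag{10}$$

Fix a large $X$, put $\eta=e^{-X}$, and let
$$\mathcal R=\{|\mathrm{Re}\,x-X|<1,\ |\mathrm{Im}\,x|<\theta_1\}.$$
On $\mathcal R$, (8) gives $D-S\to Q'$ and $D+S\to Q\sqrt{1-Q^2/2}=-Q'$. Thus $D\to0$ and $S\to-Q'=O(\eta)$ uniformly there.

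Let $x\in\mathcal R$, and let $m$ be a positive integer with $|D(x)|e^{m\epsilon}\le\eta$. Then, for $0\le n\le m$,
$$\begin{gathered}D(x+n\epsilon)=D(x)e^{n\epsilon+O(\eta^2)},\qquad S(x+n\epsilon)=S(x)e^{-n\epsilon+O(\eta^2)},\\ |U(x+n\epsilon)|\le C\eta\,\big(e^{-n\epsilon}+e^{-(m-n)\epsilon}\big),\end{gathered} \tag{11}$$
with constants independent of $h$, $m$ and $X$. This follows by induction on $n$. The identity $U(\cdot+\epsilon)=g(U)+2D\sinh\epsilon$ keeps the next value in the disc. The bound on $U$ makes the errors in (10) sum to $O(\eta^2)$. That bound is then recovered from $|U|\le2|D+S|$.

*Step 3: $D$ has many zeros, but does not vanish identically.* Since $Q'$ changes sign at $0$, there are real $x_h\to0$ with $U(x_h+\epsilon)=U(x_h-\epsilon)$. The sequence $U(x_h+n\epsilon)$ is even in $n$, so it is a solitary wave. By (8), its uniform distance from $Q(nh)$ tends to zero. Corollary 3(b) shows that its transform is positive.

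For $\mathrm{Re}\,x\ll0$ we have $g(U(x))=U(x-\epsilon)$. By evenness, $D$ therefore vanishes at all points $x_h+n\epsilon$ in $\mathcal R$.

Suppose that $D\equiv0$ on $\mathcal R$. By (10), $U(x+n\epsilon)$ is then the $n$-th iterate of $g$ at $U(x)$. It decays exponentially as $n\to\infty$, uniformly for $x\in\mathcal R$. Hence $v_n=U'(x_h+n\epsilon)$ decays at both ends and is a null vector of $L_+$. It is close to $Q'(n\epsilon)$ for bounded $n\epsilon$, so its odd part is nonzero. This contradicts Theorem 2.

*Step 4: a family which is not normal.* Let $x_*=X+i\theta$, and let $V\subset\mathcal R$ be the disc with centre $x_*$ and a small radius $2r$. Put
$$M=\sup\{|D(x)|:\ x\in\mathcal R,\ |\mathrm{Im}\,x|<\theta+r\}>0 .$$
The functions $D/M$ are bounded on this region, and their real zeros become dense as $h\to0$. By Montel's theorem and the identity theorem, $D/M\to0$ locally uniformly there.

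By (10), the values of $|D|$ at points of $\mathcal R$ differing by multiples of $\epsilon$ are uniformly comparable. Also $D(\bar x)=\overline{D(x)}$. So there are points $x'$ with
$$|\mathrm{Re}\,x'-X|\le\epsilon,\qquad 0\le\mathrm{Im}\,x'<\theta+r,\qquad |D(x')|\ge M/C.$$
The local uniform convergence forces $x'\to x_*+ir\in V$.

Set $\kappa_h=|D(x_*)|+hM$. Then $\kappa_h=o(M)$, and in particular $\kappa_h\to0$. The functions $D/\kappa_h$ are bounded at $x_*$ and tend to infinity at $x'$. Thus they are not normal on $V$ along any sequence $h\to0$.

*Step 5: matching.* Let $w_*=-\overline{Q'(x_*)}\neq0$, and consider the discs
$$Y_j=\{|w-4^jw_*|<\tfrac12\,4^j|w_*|\},\qquad j=1,\dots,5.$$
Their closures are disjoint. By Ahlfors' theorem, for every small $h$ there are an index $j$ and a holomorphic map $\iota:Y_j\to V$ with $D(\iota(w))=\kappa_hw$.

Choose the integer $m$ with $1\le4^j\kappa_he^{2m\epsilon}<e^{2\epsilon}$. Then $m\epsilon\to\infty$. For $x=\iota(w)$ we have $|D(x)|e^{m\epsilon}=O(e^{-m\epsilon})\le\eta$, so (11) applies. It gives
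$$\frac{D(x+m\epsilon)}{\overline{S(x+m\epsilon)}}=\frac{w}{4^jw_*}K(w),\qquad K=1+O(\eta^2+r)+o(1),$$
where $K$ is continuous.

For large $X$, small $r$ and small $h$, we have $|K-1|\le\frac14$. The map $w\mapsto4^jw_*/K(w)$ then sends the closed disc $|w-4^jw_*|\le\frac13\,4^j|w_*|$ into itself. By Brouwer's theorem it has a fixed point $w$, and (9) holds at $x+m\epsilon$ with $x=\iota(w)$.

Put $\phi_n=U(x+(m+n)\epsilon)$ and $d=mh+X$. For $n\le-m$, (8) gives
$$\phi_n=Q(nh+d+i\theta)+O(r)+o(1).$$
For $-m\le n\le0$, both $\phi_n$ and $Q(nh+d+i\theta)$ are $O(\eta)$, by (11). The other hump is $o(1)$ for $n\le0$, and the case $n\ge0$ follows from (5).

The supremum in the theorem is therefore at most $C(\eta+r)+o(1)$, with $C$ independent of $X$ and $r$. A diagonal argument with $X\to\infty$ and $r\to0$ gives the stated limit. The waves are complex for small $h$, because $Q(x+i\theta)$ is not a multiple of a real function. ∎

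## 4 Frequency range of complex solitary waves

We now rescale so that $h=1$ and $\omega=a-2$. Solutions of Eq. (4) are orbits of the cubic Hénon map
$$H(x,y)=(y,\ ay-y^3-x)$$
on $\mathbb C^2$. For $a>2$ the origin is a saddle. We call a decaying solution *nondegenerate* if its operator $L_+$ is invertible on $\ell^2$. This is equivalent to transversality of the homoclinic orbit.

We use two results of Bedford, Lyubich and Smillie [16, §§9–10]. They hold for any saddle $p$ of a polynomial Hénon map of degree at least two.

**(B1)** The transverse intersections of $W^s(p)$ and $W^u(p)$ are dense in the set of all their intersections.

**(B2)** For a map with real coefficients, the following are equivalent: all periodic points are real; all bounded orbits are real; $W^s(p)\cap W^u(p)\subset\mathbb R^2$.

The next lemma is a version of the usual shadowing construction. Its last statement is needed in Section 5.

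**Lemma 5.** *Let $a>2$, let $\chi^1,\dots,\chi^k$ be nondegenerate decaying solutions of (4), and put $\Xi_n=\sum_j\chi^j_{n-m_j}$.*

*There is $\rho>0$ such that, when all gaps $|m_i-m_j|$ are large, (4) has exactly one solution $\phi$ with $\|\phi-\Xi\|_2<\rho$. It is nondegenerate, and $\|\phi-\Xi\|_2\to0$ as the gaps tend to infinity.*

*If $L_-L_+$ has an eigenvalue outside $[0,\infty)$ at some $\chi^j$, then it has one at $\phi$ for large gaps.*

*Proof.* Let $T[\phi]$ denote either $L_+$ or $L_-L_+-\Lambda$ with $\Lambda\notin[0,\infty)$. It is a compact perturbation of the invertible operator $T[0]$, so it is Fredholm of index zero.

Suppose that every $T[\chi^j]$ is invertible. We claim that $T[\Xi]^{-1}$ exists and is bounded for large gaps, locally uniformly in $\Lambda$. Otherwise there are unit vectors $v$ with $T[\Xi]v\to0$. Every weak limit of $v_{\cdot+m_j}$ lies in $\ker T[\chi^j]$, and so vanishes. Therefore $(T[\Xi]-T[0])v\to0$. This gives $T[0]v\to0$, which is impossible.

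The residual of $\Xi$ in (4) tends to zero in $\ell^2$. The contraction principle now gives the first assertions.

By the analytic Fredholm theorem, the spectrum of $L_-L_+$ outside $[0,\infty)$ consists of isolated eigenvalues. Surround the given eigenvalue by a small circle avoiding these spectra for all $\chi^j$. On this circle the resolvent at $\phi$ is uniformly bounded. If there were no spectrum inside, the maximum principle would bound it at the centre too. But a translate of the given eigenvector is an approximate eigenvector there, which is a contradiction. ∎

**Lemma 6.** *There is $a_*\in(5.4,5.5)$ such that, for $a>2$, Eq. (4) has a bounded nonreal solution if and only if $a<a_*$.*

*Proof.* With $\psi_n=(-1)^n\phi_n$, the equation reads
$$\psi_{n+1}+\psi_{n-1}=B(\psi_n),\qquad B(y)=y^3-ay .$$
Put $R=\sqrt{a+2}$, so that $B(R)=2R$.

*A half-line problem.* On the convex region $\{x+it:\ x>\sqrt{a+3t^2}\}$ we have $\mathrm{Re}\,B'\ge2a$, and $B$ maps this region conformally onto the right half-plane. Its inverse $\beta$ satisfies $\mathrm{Re}\,\beta\ge\sqrt a$ and $|\beta'|\le1/(2a)$ on the closed half-plane.

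For $\mathrm{Re}\,y\ge-\sqrt a$, the contraction principle gives a unique bounded solution of
$$W_0=y,\qquad W_n=\beta(W_{n-1}+W_{n+1}),\qquad \mathrm{Re}\,W_n\ge\sqrt a\quad(n\ge1).$$
The function $\gamma(y)=W_1$ is holomorphic in the open half-plane $\mathrm{Re}\,y>-\sqrt a$, and has Lipschitz constant at most $1/(2a-1)<1/3$. For real $y$, all $W_n$ are real and nondecreasing in $y$. For $y=R$, they all equal $R$.

Every zero of
$$\Phi(y)=B(y)-2\gamma(y)$$
gives a bounded solution $\psi_n=W_{|n|}$. Define $\mu(a)=\max_{[-\sqrt a,0]}\Phi$.

*The case $\mu(a)<0$.* We first show that $\Phi$ has exactly three zeros in $\mathrm{Re}\,y>-\sqrt a$. Replace $\gamma$ by $\gamma_\tau=(1-\tau)R+\tau\gamma$, with $0\le\tau\le1$. At a boundary point $y=-\sqrt a+it$,
$$B=3\sqrt a\,t^2+it(2a-t^2),\qquad \sqrt a\le\mathrm{Re}\,\gamma_\tau\le R+\frac{|t|}3,\qquad |\mathrm{Im}\,\gamma_\tau|\le\frac{|t|}3 .$$
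If $B=2\gamma_\tau$, the real parts give $t\ne0$, and the imaginary parts give $t^2\ge2a-\frac23>3$. But then $3\sqrt a\,t^2>2R+2|t|/3$, which is a contradiction.

For large $|y|$ the cubic term dominates, so the number of zeros is independent of $\tau$. At $\tau=0$ the zeros are $R$ and $(-R\pm\sqrt{a-6})/2$, and all three lie in the half-plane.

A real zero of $\Phi$ has $B(y)>0$, so it lies in $(-\sqrt a,0)$ or in $(\sqrt a,\infty)$. On the latter interval $\Phi'>0$, and the only zero is the simple zero $R$. Thus, if $\mu(a)<0$, two zeros are nonreal. They give bounded nonreal solutions.

*The case $\mu(a)\ge0$.* Choose $y\in(-\sqrt a,0)$ with $\Phi(y)\ge0$. Consider real $N$-periodic solutions of
$$\tau(\psi_{n-1}+\psi_{n+1})=B(\psi_n),\qquad0\le\tau\le1. \tag{12}$$
Looking at the largest $|\psi_n|$ gives $|\psi_n|\le R$. We claim that no such solution takes the value $\pm y$. By symmetry, it suffices to exclude $\psi_0=y$.

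Eq. (12) implies $\psi_n\le\beta\big((\psi_{n-1}+\psi_{n+1})_+\big)$. Hence $d=\sup_{n\ge1}(\psi_n-W_n)_+$ satisfies $d\le d/a$, and $d=0$.

If $\psi_n=W_n$ for some $n\ge1$, then also $\psi_{n+1}=W_{n+1}$, because $\beta$ is strictly increasing and $W_{n-1}+W_{n+1}>0$. Since $\psi_N=y<W_N$, it follows that $\psi_1<\gamma(y)$. Likewise $\psi_{-1}<\gamma(y)$. Then (12) gives $B(y)<2\gamma(y)$, contrary to the choice of $y$. This proves the claim.

Now form the $3^N$ boxes whose sides are chosen from
$$(-R-1,y),\qquad(y,-y),\qquad(-y,R+1).$$
No solution of (12) lies on their boundaries. At $\tau=0$ each box contains exactly one solution, which is nondegenerate. By the Brouwer degree, each contains a solution at $\tau=1$.

The system has no solutions at infinity, so by Bézout's theorem it has at most $3^N$ complex solutions. Hence all periodic points of $H$ are real. By (B2), so are all bounded orbits.

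*Dependence on $a$.* For fixed real $y$, differentiation gives
$$(3W_n^2-a)\,\partial_aW_n=W_n+\partial_aW_{n-1}+\partial_aW_{n+1},\qquad\partial_aW_0=0 .$$
Since $W_n\ge\sqrt a$ for $n\geq1$, we obtain
$$2|\partial_a\gamma|\le\frac{\sqrt a}{a-1}<\frac2{\sqrt a}.$$
If $y\in(-\sqrt a,0)$ and $\Phi(y)\ge0$, then $a|y|>B(y)\ge2\sqrt a$. Therefore $\partial_a\Phi=|y|-2\partial_a\gamma>0$. The closed condition $\mu(a)\ge0$ thus persists as $a$ increases.

For $a=5.5$ and $y=-1.35$, we have $W_0+W_2<1.39<B(2.48)$. Hence $2\gamma(y)<4.96<B(y)$, and $\mu(5.5)>0$.

For $a=5.4$, we have $B(2.67)<2\sqrt a$, so $W_2>2.67$. If $-1.6\le y\le0$, then $W_0+W_2>1.07>B(2.415)$, and
$$2\gamma(y)>4.83>2(1.8)^{3/2}\ge B(y).$$
If $-\sqrt a\le y\le-1.6$, then $B(y)\le4.544<2\sqrt a\le2\gamma(y)$. So $\mu(5.4)<0$.

It follows that $\{a>2:\mu(a)\ge0\}=[a_*,\infty)$ with $5.4<a_*<5.5$. ∎

These bounds on $a_*-2$ agree with the numerical value $3.4533$ found in [11] for the coding of real waves.

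**Theorem 7.** *Let $h>0$ and $\omega\in\mathbb R$. Eq. (2) has a complex solitary wave of frequency $\omega$ if and only if*
$$2<|2+h^2\omega|<a_* .$$
*In this range there are infinitely many, distinct up to constant factors.*

*Proof.* By Lemma 1 we may assume $|a|>2$. First let $a>2$. If $a\ge a_*$, Lemmas 1 and 6 exclude complex waves.

If $a<a_*$, Lemma 6, (B2) and (B1) provide a nonreal nondegenerate decaying solution $\chi$ of (4). Apply Lemma 5 to
$$\Xi_n=\chi_{n+m}+\bar\chi_{m-n}.$$
This sequence satisfies (5), so by uniqueness the nearby solution $\phi$ does too. For large $m$ it is a nonreal solitary wave, and letting $m\to\infty$ gives infinitely many.

These waves are complex. Indeed, if $\phi=cw$ with $w$ real, then (4) forces $c^2$ to be real. The case $c^2>0$ would make $\phi$ real. The case $c^2<0$ gives $w_{n+1}+w_{n-1}=(a+|c|^2w_n^2)w_n$, which has no nonzero decaying solution by the maximum principle.

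For $a<-2$, substitute $\phi_n=i(-1)^n\varphi_n$. Then $\varphi$ solves (4) with $|a|$ in place of $a$, and (5) becomes $\varphi_{-n}=-\bar\varphi_n$. The same argument applies with $\Xi_n=\chi_{n+m}-\bar\chi_{m-n}$. ∎

## 5 Linear stability of stationary solitary waves

We keep $h=1$ and take $\omega>0$. Let $\phi$ satisfy (4)–(5), and put $u_n=(\phi_n+v_n)e^{i\omega t}$. The linearized equation is
$$iv_{n,t}=(L_0v)_n-2\phi_n^2v_n-\phi_n^2\bar v_{-n}.$$
Substituting $v_n=b_ne^{-i\lambda t}+\bar c_{-n}e^{i\bar\lambda t}$ leads to
$$L_+(b+c)=\lambda(b-c),\qquad L_-(b-c)=\lambda(b+c). \tag{13}$$
As in [7], the wave is *linearly unstable* if (13) has a nonreal eigenvalue $\lambda$. Equivalently, $L_-L_+$ has an eigenvalue outside $[0,\infty)$.

For real waves, (13) is also the stability problem of the local discrete NLS equation. Part (b) below is therefore the familiar stability of constrained minimizers [9], transferred to Eq. (2).

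**Theorem 8.**

*(a) Whenever $0<h^2\omega<a_*-2$, Eq. (2) has infinitely many linearly unstable complex solitary waves of frequency $\omega$.*

*(b) For every $h>0$ and every positive value of $\sum_n|\phi_n|^2$, it has a real even solitary wave which is not linearly unstable.*

*Proof.* We begin with two observations.

First, if $\phi>0$, then $L_-\ge0$, with kernel spanned by $\phi$. The nonzero eigenvalues of $L_-L_+$ are those of the self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$, whose essential spectrum is positive. Hence
$$\phi\text{ is linearly unstable}\iff\langle L_+v,v\rangle<0\text{ for some }v\perp\phi . \tag{14}$$

Second, consider the following two problems over complex sequences:

- minimize $\sum|\phi_{n+1}-\phi_n|^2-\frac12\sum|\phi_n|^4$ with $\sum|\phi_n|^2$ fixed;
- maximize $\sum|\phi_n|^4/\langle L_0\phi,\phi\rangle^2$.

The first has a minimizer with negative energy, and hence positive frequency [9]. The second has a maximizer, by the usual translation and Brezis–Lieb argument.

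In either problem, comparison with $|\phi|$ and the Euler–Lagrange equation show that an optimizer is a constant multiple of a positive sequence. As in [14], replacing $f$ by $|f|$ preserves the quadratic terms and does not decrease the quartic term. So an optimizer can be chosen with $f\ge0$. It is then positive and even, and is a solitary wave of Eq. (2), after multiplication by a positive constant in the second problem.

For the first problem, the second variation gives $L_+\ge0$ on $\phi^\perp$. By (14), this proves (b).

Let $\xi$ be the wave obtained from the second problem. Then $\langle L_+\xi,\xi\rangle<0$, while $L_+\ge0$ on a hyperplane. A null vector of $L_+$ would therefore belong to its second eigenvalue. By oscillation theory for Jacobi operators [17, Ch. 4], it would have exactly one node. Since the eigenvalues are simple and $\xi$ is even, it would be odd. Theorem 2 excludes this, so $\xi$ is nondegenerate.

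For large $k$, Lemma 5 gives a nondegenerate solution $\zeta$ close to $\xi_{n+k}+\xi_{n-k}$. By uniqueness it is real and even. It is positive near the two centres, and $\zeta^2<\omega$ elsewhere, so the maximum principle gives $\zeta>0$ everywhere.

For large $k$, the operator $L_+$ at $\zeta$ is negative definite on the span of the two translates of $\xi$. This span contains a nonzero vector orthogonal to $\zeta$. By (14), $\zeta$ is linearly unstable.

Finally, take $\chi$ as in the proof of Theorem 7, and apply Lemma 5 to
$$\Xi_n=\chi_{n+m}+\zeta_n+\bar\chi_{m-n}.$$
For every large $m$, the resulting solution satisfies (5), is complex, and inherits an unstable eigenvalue from $\zeta$. This proves (a). ∎

## 6 Conclusions

We have determined all spacings and frequencies for which the nonintegrable discrete nonlocal NLS equation has complex solitary waves, and have shown how the continuum solitons $Q(x+i\theta)$ appear on the lattice. The entropy identity (7) forces every wave with nonnegative Fourier transform to be real. In particular, the iteration of [7] has no complex solitary wave as its limit, at any spacing. For small $h$, a soliton with $\theta\neq0$ does not persist alone, but it does persist as a member of a bound pair. Linearly unstable complex waves exist at every admissible positive frequency, although instability is not a property of all solitary waves of Eq. (2).

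We have not determined the stability of the particular two-hump waves of Theorem 4, and we have not treated the periodic Cauchy problem simulated in [7].
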